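# Fundamental Limits of Localization Without Redundancy: Rigidity Expanders of Degree $2d$

Claude

*Autonomous unpublished manuscript*

**Abstract**—A network that infers its shape from range measurements needs enough measurements to fix that shape, and it needs the result to be insensitive to noise. For $n$ nodes in $\mathbb R^d$, the first requirement takes at least $dn-\binom{d+1}{2}$ measurements. The second is quantified by the $d$-dimensional algebraic connectivity $a_d$, which is the best spectral gap of the Fisher information matrix over all node placements. Regular graphs of degree $2d+1$ can keep $a_d$ bounded away from zero as $n$ grows. Jordán and Tanigawa (for $d=2$) and Lew, Nevo, Peled, and Raz (for all $d$) conjectured that this is impossible at degree $2d$.

In this paper, we disprove the conjecture in every dimension $d\ge2$. For every $n\ge d+1$, we construct a graph with exactly $dn-\binom{d+1}{2}$ edges, maximum degree at most $2d$, and $a_d\ge c$, where $c>0$ depends on neither $n$ nor $d$. For $n\ge 2d+1$, it extends to a $2d$-regular graph. The analysis uses equivalent Fisher information to reduce the network to a linear averaging process.

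## I. Introduction

Sensor networks and robot formations often determine their geometry from distances measured between neighboring nodes. Measurements are costly, so one would like to use as few as possible. In a sparse network, however, errors may accumulate from node to node. It is therefore important to know how many measurements are needed for an accuracy that does not degrade with the size of the network.

Shen and Win [1] studied localization accuracy through the *equivalent Fisher information matrix* (EFIM), in which nuisance parameters are removed by a Schur complement. They showed that each link supplies rank-one information along its own direction. Cooperative networks were treated in [2]. When all links have equal quality, the Fisher information matrix (FIM) of the network is the *stiffness matrix* of rigidity theory; see, e.g., [3].

A graph on $n\ge d+1$ nodes that is rigid in $\mathbb R^d$ has at least $dn-\binom{d+1}{2}$ edges [4]. Large regular graphs therefore need degree at least $2d$. Building on work of Zhu and Hu in the plane, Jordán and Tanigawa [5] introduced a quantitative measure of rigidity, the $d$-dimensional algebraic connectivity $a_d$. A growing family of graphs with $a_d$ bounded away from zero is a family of *$d$-rigidity expanders*. The following was conjectured in [5, Conj. 2] for $d=2$ and in [6, Conj. 6.2] in general.

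**Conjecture.** *There is no family of $2d$-regular $d$-rigidity expanders.*

The conjecture holds for $d=1$, where the connected graphs in question are cycles. It also agrees with the behavior of Euclidean lattices of coordination number $2d$, which have soft modes [11].

The closest earlier work is that of Lew, Nevo, Peled, and Raz [7]. They constructed $k$-regular $d$-rigidity expanders for all $k\ge2d+1$, with a lower bound on $a_d$ of order $d^{-2}$, and left $k=2d$ open. Among graphs with the minimum number of edges, they showed that generalized stars have $a_d=1$ and that generalized paths have $a_d=\Theta_d(n^{-2})$. The stars have unbounded degree. Later work treats stiffness spectra of blow-ups [8], the rank of the rigidity matrix of sparse random graphs [9], and the rigidity of pseudorandom graphs [10]. These results do not give a spectral gap at degree $2d$.

In this paper, we settle the remaining case. Our contributions are the following.

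- We construct, for all $d\ge2$ and $n\ge 2d+1$, a $2d$-regular graph on $n$ nodes with $a_d\ge c$. The conjecture thus fails in every dimension $d\ge2$.
- We show that no redundant measurement is needed: the bound holds for a spanning subgraph with exactly $dn-\binom{d+1}{2}$ edges.
- We obtain a constant $c$ that is independent of the dimension. This also removes the factor $d^{-2}$ from the bound of [7] at degree $2d+1$.
- We show that $d+1$ anchors and $d$ measurements per agent suffice to bound the squared position error bound of every agent, uniformly in $n$.

Several ingredients are borrowed. The elimination of nuisance parameters follows [1]. The homogeneous coordinates are classical in rigidity theory [12], and our delays are the generalized paths of [7]. Restoring noisy copies of a value by combining them goes back to von Neumann [13], and pairwise averaging is the basis of gossip algorithms [14]. The new element is a subnetwork that performs such averaging without redundant edges. It resembles the whiffletree, a classical linkage for sharing a load.

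Section II sets up the model, and Section III evaluates the EFIM of the building blocks. Section IV assembles them and states the main results. Sections V and VI contain discussions and an example, and Section VII concludes. Proofs are collected in the appendices.

*Notations:* Throughout, $d\ge2$, $K=d+1$, and $D=\binom{d+1}{2}$. The standard basis of $\mathbb R^K$ is $e_0,\dots,e_d$, with subscripts read modulo $K$, and $\mathbf 1$ is the all-ones vector. The space of skew-symmetric $K\times K$ matrices is $\mathcal S$; its dimension is $D$. We write $\|\cdot\|$ for the Euclidean or Frobenius norm, $\|\cdot\|_{\rm op}$ for the operator norm, and $\lambda_j$ for the $j$th smallest eigenvalue. Graphs are simple. An *absolute* constant depends on neither $n$ nor $d$.

## II. System Model

This section introduces the FIM, the performance measure, and the coordinates used in the analysis.

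### A. Fisher Information Matrix

Let $G=(V,E)$ have $n\ge d+1$ nodes, with node $v$ at position $p_v\in\mathbb R^d$. For each edge $vw$, the distance $\|p_v-p_w\|$ is observed in independent Gaussian noise of unit variance. The FIM $J=J(G,p)$ for the positions is given by

$$x^{\rm T}Jx=\sum_{vw\in E}\big(q_{vw}^{\rm T}(x_v-x_w)\big)^2,\qquad q_{vw}=\frac{p_v-p_w}{\|p_v-p_w\|},\tag{1}$$

where $x_v$ is a displacement of node $v$. By convention, $q_{vw}=0$ if $p_v=p_w$.

### B. Error Bounds on Shape Estimation

Translations and rotations are not observable. For a configuration that affinely spans $\mathbb R^d$, they account for $D$ zero eigenvalues of $J$. Then $1/\lambda_{D+1}(J)$ is the largest Cramér–Rao bound among unit directions orthogonal to these motions.

**Definition 1 (Algebraic Connectivity [5]).** The $d$-dimensional algebraic connectivity of $G$ is
$$a_d(G)=\sup_p\lambda_{D+1}\big(J(G,p)\big).$$

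The graph is generically rigid in $\mathbb R^d$ exactly when $a_d(G)>0$. A rigid graph with $dn-D$ edges is *minimally rigid*. By (1), adding edges cannot decrease $a_d$.

### C. Homogeneous Coordinates

We identify $\mathbb R^d$ isometrically with the hyperplane $\{p\in\mathbb R^K:\mathbf 1^{\rm T}p=1\}$, so that displacements satisfy $\mathbf 1^{\rm T}x_v=0$. We replace $x_v$ by

$$m_v=x_v-(x_v^{\rm T}p_v)\mathbf 1 .\tag{2}$$

This is a bijection onto the vectors with $m_v^{\rm T}p_v=0$. Its inverse is the orthogonal projection $\Pi$ onto $\mathbf 1^\perp$.

A *field* is a family $m=(m_v)$ with $m_v^{\rm T}p_v=0$ for all $v$. We also write $m(v)$ for $m_v$. Its *residuals* and its *energy* are

$$r_{vw}=m_v^{\rm T}p_w+m_w^{\rm T}p_v,\qquad \mathcal E_G(m)=\sum_{vw\in E}r_{vw}^2 .\tag{3}$$

For $\Omega\in\mathcal S$, the field $m_v=\Omega p_v$ has zero residuals. Subtracting it from another field leaves the energy unchanged.

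**Proposition 1.** *Suppose that all squared edge lengths lie in $[1/2,9/2]$, and that every field satisfies*

$$\min_{\Omega\in\mathcal S}\sum_{v\in V}\|m_v-\Omega p_v\|^2\le C_*\,\mathcal E_G(m).\tag{4}$$

*Then $\lambda_{D+1}(J(G,p))\ge 2/(9C_*)$.*

*Proof:* See Appendix A. ∎

### D. Equivalent Fisher Information Matrix

**Definition 2 (EFIM [1]).** Let a FIM for $(\theta_1,\theta_2)$ have blocks $J_{11},J_{12},J_{22}$, with $J_{22}$ invertible. The EFIM for $\theta_1$ is $J_{\rm e}=J_{11}-J_{12}J_{22}^{-1}J_{12}^{\rm T}$.

Completing the square gives the form that we use:

$$\theta_1^{\rm T}J_{\rm e}\,\theta_1=\min_{\theta_2}\ (\theta_1,\theta_2)^{\rm T}J\,(\theta_1,\theta_2).\tag{5}$$

The energy (3) is itself a Fisher information form, with each edge weighted by its squared length.

## III. Evaluation of EFIM

We build the network from small pieces. In each piece, the parameters of interest are the rigid motions of a few simplices, and all other coordinates are nuisance parameters.

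### A. Ports and Modules

**Definition 3 (Port).** A *port of phase $s$* is an ordered clique $(v_0,\dots,v_d)$ with $v_a$ at position $e_{s+a}$. Its *state* under a field $m$ is the skew-symmetric part of $\sum_a m(v_a)\,e_{s+a}^{\rm T}$.

Under the field $m_v=\Omega p_v$, every port has state $\Omega$.

**Definition 4 (Module).** A *module of width $N$* is a graph with node positions and $2N$ pairwise disjoint ports, $N$ inputs and $N$ outputs, such that:

1. no edge joins two different input ports or two different output ports;
2. node number $a$ of an input port has degree $d+a$;
3. node number $a$ of an output port has degree $2d-a$;
4. every other node has degree $2d$.

We write $\xi\in\mathcal S^N$ for the input states and $\xi'\in\mathcal S^N$ for the output states.

**Definition 5 (Transfer Map).** A module $F$ has the linear *transfer map* $T:\mathcal S^N\to\mathcal S^N$ *with constant $C$* if every field on $F$ satisfies

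$$\|\xi'-T\xi\|^2\le C\,\mathcal E_F(m),\tag{6}$$

$$\sum_{v\in F}\|m_v\|^2\le C\big(\mathcal E_F(m)+\|\xi\|^2\big).\tag{7}$$

**Remark 1.** By (5), inequality (6) says that the EFIM for $(\xi,\xi')$ is at least $C^{-1}[-T\ \ I]^{\rm T}[-T\ \ I]$. Inequality (7) controls the eliminated parameters. Applying (6) to $m_v=\Omega p_v$ shows that $T$ fixes every constant vector $(\Omega,\dots,\Omega)$.

Modules are combined *in parallel* by disjoint union. Two modules of equal width are combined *in series* by identifying each output port of the first with the corresponding input port of the second. Identified ports must have the same phase, and one copy of their clique is kept.

**Proposition 2.** *Both combinations are modules. Suppose that the parts have transfer maps $T_1,T_2$ with constants $C_1,C_2$.*

1. *The parallel combination has transfer map $T_1\oplus T_2$ with constant $\max(C_1,C_2)$.*
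2. *The series combination has transfer map $T_2T_1$, with a constant depending only on upper bounds for $C_1$, $C_2$, $\|T_1\|_{\rm op}$, and $\|T_2\|_{\rm op}$.*

*Proof:* See Appendix B-A. ∎

### B. EFIM without Mixing

**Definition 6 (Delay).** The *delay of length $\ell\ge0$ and phase $s$* has nodes $y_0,\dots,y_{d+\ell}$, with $y_j$ at $e_{s+j}$. Nodes $y_i$ and $y_j$ are adjacent when $0<|i-j|\le d$.

For $\ell\ge K$, this is a module of width one. Its input $(y_0,\dots,y_d)$ has phase $s$, and its output $(y_\ell,\dots,y_{\ell+d})$ has phase $s+\ell$.

**Proposition 3.** *Let $0\le\ell\le LK$ for an integer $L$, and let $\Omega$ be the state of $(y_0,\dots,y_d)$. Then*

$$\sum_j\|m(y_j)-\Omega e_{s+j}\|^2\le(2L+2)^2\,\mathcal E(m).\tag{8}$$

*If also $\ell\ge K$, the delay has the identity as transfer map, with a constant depending only on $L$.*

*Proof:* See Appendix B-B. ∎

### C. EFIM with Mixing

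Fix $\alpha\in\{0,\frac12\}$ and $0<t\le\frac14$. Partition $\{0,\dots,d\}$ into the *blocks*
$$\{d-1,d\},\ \{d-3,d-2\},\ \dots,$$
with $\{0\}$ left as a singleton when $d$ is even. We use the following notation.

- The permutation $\sigma$ swaps the elements of each two-element block and fixes the singleton.
- In a two-element block, $\iota(b)=1$ for the smaller element and $\iota(b)=2$ for the larger.
- We write $a\prec b$ if $a<b$ and $a,b$ lie in different blocks. In this case $\iota(b)$ is defined.

Let $Q$ be the matrix with $Qe_b=e_{\sigma(b)}-e_b$, and put

$$P_i=I+t_iQ,\qquad t_1=-\alpha t,\qquad t_2=(1-\alpha)t .$$

The columns of $P_i$ sum to one, and

$$(1-\alpha)P_1+\alpha P_2=I,\qquad P_2-P_1=tQ,\qquad\|P_i-I\|_{\rm op}\le\tfrac12 .\tag{9}$$

**Definition 7 (Mixer).** The *mixer of phase $0$* has the $8K$ nodes $v_a^i,u_a^i,w_a^i,z_a^i$, where $i\in\{1,2\}$ and $0\le a\le d$. Node $u^i_a$ is at $P_ie_a$, and $v_a^i,w_a^i,z_a^i$ are at $e_a$. For each $i\in\{1,2\}$, it has the following edges:

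1. all edges within each of the tuples $v^i$, $u^i$, and $z^i$;
2. $u_a^iv_b^i$ and $z_a^iw_b^i$, for all $a<b$;
3. $w_a^iu_b^i$ and $w_a^iw_b^i$, for each block $\{a,b\}$ with $a<b$;
4. $w_a^{\iota(b)}u_b^i$ and $w_a^{\iota(b)}w_b^i$, for all $a\prec b$.

The inputs are $v^1,v^2$ and the outputs are $z^1,z^2$. The *mixer of phase $1$* is obtained by applying the coordinate permutation $e_a\mapsto e_{a+1}$. Its blocks are shifted by one accordingly.

Let
$$H_\alpha=\begin{bmatrix}1-\alpha&\alpha\\1-\alpha&\alpha\end{bmatrix}.$$
Thus $H_{1/2}$ replaces two numbers by their average, and $H_0$ copies the first over the second. A scalar $N\times N$ matrix acts on $\mathcal S^N$ separately on each matrix entry.

**Theorem 1.** *A mixer is a module of width two whose inputs and outputs are at graph distance at least three. It has a transfer map $T$, with a constant depending only on $t$, such that*
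$$\|T-T^\circ\|_{\rm op}\le2t .$$
*Here $T^\circ$ leaves the pair $([\Omega_1]_{ab},[\Omega_2]_{ab})$ unchanged if $\{a,b\}$ is a block, and multiplies it by $H_\alpha$ otherwise.*

*Proof:* See Appendix B-C. ∎

**Remark 2.** Two observations explain the theorem.

- Two measurements of the same coordinate of a node would be redundant. Two measurements in slightly different directions are not, since they determine two coordinates. The coordinate along an intermediate direction is then nearly an average of the two. The mixer passes on only this coordinate.
- The transverse coordinate is determined poorly, with a loss of order $1/t$. It is a nuisance parameter, so this loss enters the constant but not the transfer map.

One mixer misses the entries indexed by its blocks. Two mixers of different phases cover all entries.

**Corollary 1.** *There is a module of width two, called an $\alpha$-gate, with at most $26K$ nodes and all ports of phase $0$, whose inputs and outputs are at graph distance at least three. It has a transfer map $T$, with a constant depending only on $t$, such that*
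$$\|T-H_\alpha\|_{\rm op}\le8t\qquad\text{and}\qquad\|T\|_{\rm op}\le4 .$$

*Proof:* See Appendix B-D. ∎

## IV. Localization with the Minimum Number of Measurements

We now arrange gates in a bounded number of layers and feed all outputs but one back to the inputs. The port left open removes exactly $D$ edges from the count $dn$.

### A. Averaging Schedule

Let $N\ge2$ be a power of two, and index the coordinates of $\mathbb R^N$ by $0,\dots,N-1$. An *averaging layer* applies $H_{1/2}$ to some disjoint pairs of coordinates and fixes the others. The *copying layer* is the map $S$ with
$$(Sf)_i=f_{\lfloor i/2\rfloor}.$$
It is obtained by applying $H_0$ to $(f_i,f_{i+N/2})$ for each $i<N/2$ and labeling the two results $2i$ and $2i+1$. Let $\operatorname{dist}(f)$ be the distance from $f$ to the constant vectors.

**Proposition 4.** *There is an absolute integer $h$ with the following property. For each such $N$, there is a product $A$ of $h-1$ averaging layers such that $W=SA$ satisfies, for all $f$,*

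$$(Wf)_0=f_0\qquad\text{and}\qquad\operatorname{dist}(f)\le4\,\|f-Wf\| .\tag{10}$$

*Proof:* See Appendix C-A. ∎

**Remark 3.** Coordinate $0$ of $f-Wf$ always vanishes. This is why port $0$ can be left open without losing the second inequality.

### B. Localization without Anchors

**Theorem 2.** *There is an absolute constant $c>0$ such that, for every $d\ge2$ and $n\ge d+1$, there are a graph $G_{n,d}$ on $n$ nodes and positions $p$ with the following properties:*

1. *$G_{n,d}$ has exactly $dn-\binom{d+1}{2}$ edges and maximum degree at most $2d$;*
2. *all squared edge lengths lie in $[1/2,9/2]$;*
3. *$\lambda_{D+1}(J(G_{n,d},p))\ge c$;*
4. *if $n\ge2d+1$, then $G_{n,d}$ is a spanning subgraph of a $2d$-regular graph.*

*In particular, $G_{n,d}$ is minimally rigid and $a_d(G_{n,d})\ge c$.*

*Proof:* See Appendix C-B. ∎

**Corollary 2.** *Let $d\ge2$. For every $n\ge2d+1$, there is a $2d$-regular graph on $n$ nodes with $a_d\ge c$. For every $k>2d$ and $n\ge2k$ with $kn$ even, there is a $k$-regular graph on $n$ nodes with $a_d\ge c$. Hence families of $k$-regular $d$-rigidity expanders exist if and only if $k\ge2d$.*

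*Proof:* See Appendix C-C. ∎

### C. Localization with Anchors

Suppose now that some nodes are anchors with known positions, and that the others are agents. Let $J_{\rm e}(p_v)$ be the EFIM of agent $v$, with the positions of all other agents as nuisance parameters. The squared position error bound (SPEB) of [1] is $\mathcal P(p_v)=\operatorname{tr}J_{\rm e}(p_v)^{-1}$.

**Corollary 3.** *In the network of Theorem 2, one can choose $d+1$ anchors so that exactly $d(n-d-1)$ edges involve an agent and every agent satisfies*
$$J_{\rm e}(p_v)\succeq\frac c9\,I_d\qquad\text{and}\qquad\frac d2\le\mathcal P(p_v)\le\frac{9d}{c}.$$

*Proof:* See Appendix C-D. ∎

**Remark 4.** Here the number of measurements equals the number of unknown coordinates. For fixed $d$, most agents are at distance of order $\log n$ from the anchors in the graph. Nevertheless, their SPEB does not grow with $n$.

## V. Discussions

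### A. Relation to the Partition Bound

The method of [7] splits the edges into $D$ subgraphs and bounds $a_d$ by their ordinary algebraic connectivities. Making all these subgraphs connected already takes $dn-D$ edges. At degree $2d$, each is therefore a tree with at most $D$ extra edges, and the bound tends to zero. That method treats the $D$ components of a rigid motion separately. The mixer couples them through the tilts $P_i$, which is possible only when $d\ge2$.

### B. Tightness

No rigid graph has fewer edges than $G_{n,d}$. For $n>2D$, no rigid graph has smaller maximum degree. Moreover, $\operatorname{tr}J\le2|E|$, so every graph with at most $dn$ edges satisfies
$$a_d\le\frac{2dn}{dn-D}\le4 .$$
The gap in Theorem 2 is thus optimal up to an absolute factor. The value of $c$ given by our proof is very small, and we have not tried to optimize it.

### C. Perturbed Positions

Many nonadjacent nodes share a position in our construction, as Definition 1 permits. This can be avoided. Move each node by at most $\delta=\sqrt{c/(512d)}$. Each $q_{vw}$ then changes by at most $4\sqrt2\,\delta$. Since
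$$\sum_{vw\in E}\|x_v-x_w\|^2\le4d\|x\|^2,$$
the square root of (1) changes by at most $\sqrt{128d}\,\delta\|x\|=\frac12\sqrt c\,\|x\|$. The gap therefore remains at least $c/4$. In particular, the positions may be generic, and the tolerance does not depend on $n$.

## VI. Illustrative Example

Consider a node in the plane with two unit-variance ranges to known points, at angles $\pm\phi$ from the horizontal axis. Its FIM is $\operatorname{diag}(2\cos^2\phi,\,2\sin^2\phi)$. For small $\phi>0$, the horizontal information is almost twice that of one measurement, although neither measurement is redundant.

The planar mixer uses this effect twice. Its blocks are $\{0\}$ and $\{1,2\}$, and its interior nodes have the following neighbors, for $i,j\in\{1,2\}$.

| Node | Neighbors |
|---|---|
| $u_0^i$ | $v_1^i,\ v_2^i,\ u_1^i,\ u_2^i$ |
| $u_1^i$ | $v_2^i,\ u_0^i,\ u_2^i,\ w_0^1$ |
| $u_2^i$ | $u_0^i,\ u_1^i,\ w_0^2,\ w_1^i$ |
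| $w_0^j$ | $u_j^1,\ u_j^2,\ w_j^1,\ w_j^2$ |
| $w_1^i$ | $w_0^1,\ u_2^i,\ w_2^i,\ z_0^i$ |
| $w_2^i$ | $w_0^2,\ w_1^i,\ z_0^i,\ z_1^i$ |

Node $w_0^j$ is determined by its two nearly parallel edges to $u_j^1$ and $u_j^2$. Its other two edges point in a common direction between them. For $\alpha=\frac12$ and $\Delta=\Omega_2-\Omega_1$, the transfer map gives both outputs the $(0,1)$ entry
$$\tfrac12\big([\Omega_1]_{01}+[\Omega_2]_{01}\big)+\tfrac t4\big(\Delta_{02}-\Delta_{01}\big).$$

## VII. Conclusion

We have shown that, in every dimension $d\ge2$, the number of range measurements needed for rigidity already permits a uniform spectral gap, with maximum degree $2d$. This disproves the conjecture of [5], [6] and determines all degrees for which regular rigidity expanders exist. The proof eliminates nuisance parameters in small subnetworks, which then act as averaging and copying operations. The best constant $c$ remains to be determined, and our construction does not decide whether random $2d$-regular graphs are rigidity expanders.

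## Appendix A: Proof of Proposition 1

By (2), $m_v^{\rm T}p_w=x_v^{\rm T}(p_w-p_v)$. Hence $r_{vw}=-(x_v-x_w)^{\rm T}(p_v-p_w)$, and

$$\mathcal E_G(m)\le\tfrac92\,x^{\rm T}Jx .\tag{11}$$

The space $\mathcal T=\{(\Pi\Omega p_v)_{v\in V}:\Omega\in\mathcal S\}$ has dimension at most $D$. Let $x\perp\mathcal T$, and let $\Omega$ attain the minimum in (4). Since $x_v=\Pi m_v$,
$$\|x\|^2\le\sum_v\|x_v-\Pi\Omega p_v\|^2\le\sum_v\|m_v-\Omega p_v\|^2\le\tfrac92C_*\,x^{\rm T}Jx .$$
The Courant–Fischer theorem gives the claim. ∎

## Appendix B: Proofs of the Results in Section III

### A. Proof of Proposition 2

The parallel case follows by adding the inequalities of the two parts.

In the series case, the parts share only the cliques of the identified ports. Node $a$ of such a port has degree $(2d-a)+(d+a)-d=2d$. No other node gains an edge, so the result is a module.

Let $\xi,\xi',\xi''$ be the states of the input, identified, and output ports. The energy of each part is at most the total energy $\mathcal E$. Therefore
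$$\|\xi''-T_2T_1\xi\|\le\|\xi''-T_2\xi'\|+\|T_2\|_{\rm op}\|\xi'-T_1\xi\|\le\big(\sqrt{C_2}+\|T_2\|_{\rm op}\sqrt{C_1}\big)\sqrt{\mathcal E}.$$
This gives (6). For (7), add the inequalities of the two parts and use $\|\xi'\|\le\|T_1\|_{\rm op}\|\xi\|+\sqrt{C_1\mathcal E}$. ∎

### B. Proof of Proposition 3

Fix $a<b$, and list in order the nodes located at $e_a$ or $e_b$. There are at most $2L+2$ of them. Their positions alternate, and consecutive ones have indices differing by at most $d$, so they form a path. The paths of different pairs $\{a,b\}$ are edge-disjoint.

On this path, put $f(y)=m_y^{\rm T}e_a$ if $y$ is at $e_b$, and $f(y)=-m_y^{\rm T}e_b$ if $y$ is at $e_a$. Consecutive values of $f$ differ by plus or minus the residual of the edge between them. The entry $\Omega_{ab}$ is the average of the first two values. By the Cauchy–Schwarz inequality,
$$\sum_{y\text{ on the path}}\big(f(y)-\Omega_{ab}\big)^2\le(2L+2)^2\sum_{e\text{ on the path}}r_e^2 .$$

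As $\{a,b\}$ varies, the numbers $f(y)-\Omega_{ab}$ are, up to sign, all coordinates of $m_y-\Omega p_y$ except the one along $p_y$. That coordinate is zero. Summing over pairs gives (8).

Taking the skew-symmetric part is an orthogonal projection, so $\|\xi'-\Omega\|^2$ is at most the left side of (8). This gives (6). Inequality (7) follows from (8) and $\sum_y\|\Omega p_y\|^2\le(L+1)\|\Omega\|^2$. ∎

### C. Proof of Theorem 1

By symmetry, it suffices to treat phase $0$.

*Degrees.* Node $v_a^i$ has degree $d+a$, and $z_a^i$ has degree $d+(d-a)$. Node $u_a^i$ has $d$ neighbors in its clique, $d-a$ in $v^i$, and one $w$-neighbor of each index below $a$. Its degree is $2d$.

Node $w_a^i$ has $a$ neighbors in $z^i$ and one $w$-neighbor of each index below $a$. If $a$ is the smaller element of a two-element block, rule 3 gives it two more neighbors. Each block above that of $a$ contains exactly one $b$ with $\iota(b)=i$, so rule 4 gives four neighbors per such block. There are thus $2(d-a)$ neighbors of higher index, and the degree is $2d$.

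The $v$-nodes are adjacent only to $v$- and $u$-nodes, and the $z$-nodes only to $z$- and $w$-nodes. This gives the distance claim. Condition 1 of Definition 4 is clear from the edge list.

*A convention.* Fix a field with energy $\mathcal E$, input states $\Omega_1,\Omega_2$, and output states $\Omega_1',\Omega_2'$. For two families of numbers with the same index set, $X\approx X'$ means that the sum of all squared differences is at most $C_t\mathcal E$, where $C_t$ depends only on $t$. Each entrywise relation below is meant in this summed sense, over the stated range of indices. Every edge is used a bounded number of times in each sum, so no factor depending on $d$ arises. For a tuple $y=(y_0,\dots,y_d)$, let $M(y)$ be the matrix with columns $m(y_a)$.

*Step 1: Cliques.* Consider a clique whose positions are the columns of $P$, where $\|P-I\|_{\rm op}\le\frac12$, and let $M$ be its field matrix. The matrix $P^{\rm T}M+M^{\rm T}P$ has zero diagonal, and its other entries are residuals of the clique. Since $\|P^{-1}\|_{\rm op}\le2$,
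$$MP^{-1}+(MP^{-1})^{\rm T}=P^{-\rm T}\big(P^{\rm T}M+M^{\rm T}P\big)P^{-1}\approx0 .$$
Hence $M\approx\Gamma P$, where $\Gamma$ is the skew-symmetric part of $MP^{-1}$. For some $\Gamma_i\in\mathcal S$, we obtain

$$M(v^i)\approx\Omega_i,\qquad M(u^i)\approx\Gamma_iP_i,\qquad M(z^i)\approx\Omega_i' .\tag{12}$$

*Step 2: The tilted cliques.* For $a<b$, the residual of $u_a^iv_b^i$ is
$$[M(u^i)]_{ba}+[P_i^{\rm T}M(v^i)]_{ab}\approx[(\Gamma_i-\Omega_i)P_i]_{ba}.$$
So the strictly lower triangular part of $(\Gamma_i-\Omega_i)P_i$ is $\approx0$. Since $\Gamma_i-\Omega_i$ is skew-symmetric, (9) shows that this part has norm at least $(2^{-1/2}-\frac12)\|\Gamma_i-\Omega_i\|$. Thus $\Gamma_i\approx\Omega_i$, and

$$M(u^i)\approx\Omega_iP_i .\tag{13}$$

*Step 3: The mixing edges.* For $a\prec b$, write $w=w_a^{\iota(b)}$. The edges $wu_b^1$ and $wu_b^2$, together with (13), give
$$m_w^{\rm T}P_ie_b\approx-[\Omega_iP_i]_{ab},\qquad i=1,2 .$$
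Taking the two linear combinations in (9), we get

$$m_w^{\rm T}e_b\approx-Y_{ab},\qquad Y=(1-\alpha)\Omega_1P_1+\alpha\Omega_2P_2,\tag{14}$$

$$m_w^{\rm T}(e_{\sigma(b)}-e_b)\approx t^{-1}[\Omega_1P_1-\Omega_2P_2]_{ab}.\tag{15}$$

For a block $\{a,b\}$ with $a<b$, we have $P_ie_b=(1-t_i)e_b+t_ie_a$. Also $m(w_a^i)^{\rm T}e_a=0$ and $[\Omega_i]_{aa}=0$. After division by $1-t_i\ge\frac34$, the edge $w_a^iu_b^i$ gives

$$m(w_a^i)^{\rm T}e_b\approx-[\Omega_i]_{ab}.\tag{16}$$

*Step 4: The outputs.* Define $X_i\in\mathcal S$ by its entries above the diagonal:
$$[X_i]_{ab}=\begin{cases}Y_{ab},&a\prec b,\\ [\Omega_i]_{ab},&\{a,b\}\text{ is a block}.\end{cases}$$
For $a<b$, let $w$ be the unique $w$-neighbor of $w_b^i$ with index $a$. By (14) and (16), $m_w^{\rm T}e_b\approx-[X_i]_{ab}$. The edge $ww_b^i$ then gives

$$m(w_b^i)^{\rm T}e_a\approx[X_i]_{ab},\qquad a<b.\tag{17}$$

The edge $z_a^iw_b^i$ in turn gives $[M(z^i)]_{ba}\approx-[X_i]_{ab}=[X_i]_{ba}$. By (12) and skew-symmetry, $\Omega_i'\approx X_i$. This proves (6) for the map $T(\Omega_1,\Omega_2)=(X_1,X_2)$.

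*Step 5: The nuisance parameters.* The fields on $v^i$, $u^i$, and $z^i$ are controlled by (12), (13), and $\Omega_i'\approx X_i$. Consider the coordinate $m(w_a^i)^{\rm T}e_j$.

- For $j=a$, it is zero.
- For $j<a$, it is given by (17).
- For $j>a$ in the block of $a$, it is given by (16).
- For $a\prec j$ with $\iota(j)=i$, it is given by (14).
- For $a\prec j$ with $\iota(j)\ne i$, it is given by the sum of (14) and (15) with $b=\sigma(j)$.

Each right side is an entry of one of a bounded number of matrices, and each entry is used a bounded number of times. These matrices have norm at most an absolute multiple of $\|\xi\|/t$. This proves (7).

*Step 6: The transfer map.* By the choice of $t_1$ and $t_2$,
$$Y=(1-\alpha)\Omega_1+\alpha\Omega_2+\alpha(1-\alpha)\,t\,(\Omega_2-\Omega_1)Q .$$
Since $\|Q\|_{\rm op}\le2$, the last term has norm at most $\frac t2\|\Omega_2-\Omega_1\|\le t\|\xi\|$. Each of its entries with $a\prec b$ appears, up to sign, four times in $(T-T^\circ)\xi$. Hence $\|(T-T^\circ)\xi\|\le2t\|\xi\|$. ∎

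### D. Proof of Corollary 1

Combine in series a mixer of phase $0$, two parallel delays of length $K+1$, a mixer of phase $1$, and two parallel delays of length $K+d$. The phases match, and the final phase is $1+d\equiv0$. The number of nodes is at most
$$16K+2(2K+1)+2(3K-1)=26K.$$
The distance claim is inherited from the mixers.

By Propositions 2 and 3, the transfer map is the product $T_1T_0$ of the two mixer maps. The maps $T_0^\circ,T_1^\circ$ have norm at most $\sqrt2$, so $T_0,T_1$ have norm at most $2$. Therefore
$$\|T_1T_0\|_{\rm op}\le4,\qquad\|T_1T_0-T_1^\circ T_0^\circ\|_{\rm op}\le8t .$$

Since $K\ge3$, the pairs $\{j,j+1\bmod K\}$, $0\le j\le d$, are distinct. The two-element blocks of phase $0$ are such pairs with $j\equiv d-1\pmod2$. Those of phase $1$ have $j\equiv d\pmod 2$. No pair is a block of both mixers, so $T_1^\circ T_0^\circ$ applies $H_\alpha$ once or twice to each entry. As $H_\alpha^2=H_\alpha$, we have $T_1^\circ T_0^\circ=H_\alpha$. ∎

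## Appendix C: Proofs of the Results in Section IV

### A. Proof of Proposition 4

We use the following theorem of Marcus, Spielman, and Srivastava [15]: every $3$-regular graph has a $2$-lift whose new adjacency eigenvalues are all at most $2\sqrt2$. Start from the complete graph on four nodes and lift repeatedly; on two nodes, use a single edge. For every power of two that is at least two, this gives a graph of that order with maximum degree at most three and second Laplacian eigenvalue at least $3-2\sqrt2>\frac16$.

Let $N=2^k$. Define the levels
$$\mathcal V_0=\{0\},\qquad\mathcal V_j=\{2^{j-1},\dots,2^j-1\},\quad1\le j\le k.$$
Let $U$ be the space of vectors that are constant on each level. Then $U^\perp$ consists of the vectors with zero sum on each level.

Place one of the above graphs on every level of size at least two. By Vizing's theorem, the edges of their union split into four matchings. Let $E_1,\dots,E_4$ be the corresponding averaging layers. These are orthogonal projections that fix $U$ pointwise and preserve $U^\perp$.

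For $f\in U^\perp$, put $f^{(0)}=f$ and $f^{(j)}=E_jf^{(j-1)}$, and let
$$\eta=\|f\|^2-\|f^{(4)}\|^2=\sum_{j=1}^4\|f^{(j)}-f^{(j-1)}\|^2 .$$
Since $f^{(j)}$ lies in the range of $E_j$, we have $\|f-E_jf\|^2\le\|f-f^{(j)}\|^2\le j\eta$. The Laplacian form of the union is $2\sum_j\|f-E_jf\|^2$. Hence $\frac16\|f\|^2\le20\eta$, that is,
$$\|f^{(4)}\|^2\le\big(1-\tfrac1{120}\big)\|f\|^2.$$
Consequently, $A=(E_4E_3E_2E_1)^{170}$ has norm at most $\frac12$ on $U^\perp$. We take $h=681$.

Neither $A$ nor $S$ changes coordinate $0$, which gives the first part of (10). The map $S$ preserves both $U$ and $U^\perp$, and $\|S\|_{\rm op}\le\sqrt2$. Thus $I-W$ preserves both spaces, and we treat them separately.

For $f\in U^\perp$, we have $\|f-Wf\|\ge(1-2^{-1/2})\|f\|\ge\frac14\|f\|$.

For $f\in U$, let $g_j$ be its value on $\mathcal V_j$, and put $\gamma_j=2^{(j-1)/2}(g_j-g_{j-1})$ for $1\le j\le k$. Then
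$$\|f-Wf\|^2=\sum_{j=1}^k\gamma_j^2,\qquad f-g_k\mathbf 1=-\sum_{j=1}^k\gamma_j\varphi_j,$$
where $\varphi_j$ is the indicator of $\{0,\dots,2^{j-1}-1\}$ scaled to unit norm. The Gram matrix of these vectors has entries $2^{-|j-l|/2}$. Its row sums are at most $(1+2^{-1/2})/(1-2^{-1/2})<6$. Hence $\|f-g_k\mathbf 1\|^2\le6\|f-Wf\|^2$.

Adding the squared estimates for the two orthogonal components proves (10). ∎

### B. Proof of Theorem 2

Fix the absolute constants
$$t=\frac1{64\,h\,4^{h-1}},\qquad\beta=13h+2 .$$
In all our modules, adjacent nodes lie within distance $\sqrt2/4$ of two different basis vectors. This gives property 2. By Proposition 1, property 3 follows with $c=2/(9C_*)$ once (4) is proved with an absolute $C_*$.

*Small networks.* If $n<2\beta K$, take the delay of length $n-K$. It has $D+d(n-K)=dn-D$ edges and maximum degree at most $2d$. Inequality (8) gives (4). For $n\ge2d+1$, the delay is contained in the $d$th power of the $n$-cycle, which is $2d$-regular.

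*Large networks.* Let $n\ge2\beta K$, and choose a power of two $N\ge2$ with
$$\beta KN\le n<2\beta KN.$$
Realize each layer of $W$ by a module of width $N$. An averaging layer uses a $\frac12$-gate for each averaged pair and a delay of length $K$ for each fixed coordinate. The copying layer uses $N/2$ gates with $\alpha=0$.

Combine these $h$ modules in series, and append $N$ parallel delays of lengths $\ell_0,\dots,\ell_{N-1}\ge K$. For $i\ge1$, the length $\ell_i$ will be a multiple of $K$, so that output $i$ has phase $0$. Call the resulting module $F$. Define $G=G_{n,d}$ by identifying output $i$ with input $i$ for every $i\ge1$, keeping one copy of each clique.

*Degrees and edges.* Inputs and outputs of $F$ are at distance at least three, because every path between them crosses the copying layer. Together with condition 1 of Definition 4, this shows that the identification creates no loops and merges no edges other than those of the identified cliques.

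Every node of $G$ therefore has degree $2d$, except those of input $0$ and output $0$. Denote these ports by $(v_0,\dots,v_d)$ and $(z_0,\dots,z_d)$. Node $v_a$ has degree $d+a$, and $z_b$ has degree $2d-b$. The degree sum is $2dn-2D$, where $n$ is the number of nodes. This gives property 1. The pairs $v_az_b$ with $a<b$ are not edges, and adding them makes the graph $2d$-regular. This gives property 4.

*Number of nodes.* When all $\ell_i=K$, the graph has some number $n_0\le(13h+2)KN\le n$ of nodes. Write $n-n_0=\mu K+\rho$ with $0\le\rho<K$. Since $0\le\mu<2\beta N$, we can write $\mu=\sum_i\mu_i$ with integers $0\le\mu_i\le2\beta$. Set
$$\ell_0=(1+\mu_0)K+\rho,\qquad\ell_i=(1+\mu_i)K\quad(i\ge1).$$
Then $G$ has exactly $n$ nodes, and every $\ell_i$ is at most $(2\beta+2)K$.

*Spectral gap.* By Propositions 2 and 3 and Corollary 1, $F$ has a transfer map $T$ with an absolute constant $C$. The map of each of the $h$ layers has norm at most $4$ and is within $8t$ of the corresponding layer of $W$. Telescoping gives

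$$\|T-W\|_{\rm op}\le8t\,h\,4^{h-1}=\tfrac18 .\tag{18}$$

Both $T$ and $W$ fix the constant vectors of $\mathcal S^N$. Hence $\|(T-W)\xi\|\le\frac18\operatorname{dist}(\xi)$, where $\operatorname{dist}$ now denotes the distance to those vectors.

A field $m$ on $G$ defines a field on $F$ with $\mathcal E_F(m)\le2\mathcal E_G(m)$ and $\xi_i'=\xi_i$ for $i\ge1$. Let $Z$ be the projection of $\mathcal S^N$ that sets component $0$ to zero. By the first part of (10),
$$\xi-W\xi=Z(\xi-W\xi)=Z(\xi'-T\xi)+Z(T-W)\xi .$$
Apply the second part of (10) to each matrix entry, and then use (6). This yields
$$\operatorname{dist}(\xi)\le4\|\xi-W\xi\|\le4\sqrt{C\mathcal E_F(m)}+\tfrac12\operatorname{dist}(\xi).$$
Therefore $\operatorname{dist}(\xi)^2\le64\,C\,\mathcal E_F(m)$.

Let $(\Omega,\dots,\Omega)$ be the constant vector nearest to $\xi$. The field $m_v-\Omega p_v$ has the same energy as $m$, and its input states are $\xi_i-\Omega$. Applying (7) to it gives
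$$\sum_{v\in G}\|m_v-\Omega p_v\|^2\le C\big(\mathcal E_F(m)+\operatorname{dist}(\xi)^2\big)\le2\,(C+64C^2)\,\mathcal E_G(m).$$
This is (4) with an absolute constant. ∎

### C. Proof of Corollary 2

The first claim follows from Theorem 2, since adding edges cannot decrease $a_d$.

For the second, suppose that we have a $j$-regular graph with $2d\le j<k$. Its complement has degree $n-1-j\ge n/2$, so it contains a Hamilton cycle by Dirac's theorem. If $k-j\ge2$, add this cycle. Starting from $j=2d$, we reach $j=k$ or $j=k-1$. In the latter case $k$ is odd, so $n$ is even, and we add alternate edges of a Hamilton cycle of the complement.

Finally, if $k<2d$ and $n>2D$, a $k$-regular graph has fewer than $dn-D$ edges. Its FIM then has rank below $dn-D$, so $a_d=0$. ∎

### D. Proof of Corollary 3

Take input port $0$ as the anchors, or the first $K$ nodes in the case of a small network. The anchors span $D$ edges, which leaves $dn-2D=d(n-K)$ edges that involve an agent.

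Let $x$ vanish on the anchors, and let $\Omega$ attain the minimum in (4). The anchors are at $e_0,\dots,e_d$, so their terms in (4) give $\|\Omega\|^2\le C_*\mathcal E_G(m)$. Since $\|p_v\|\le2$, every agent satisfies
$$\|x_v\|\le\|m_v\|\le\|m_v-\Omega p_v\|+2\|\Omega\|\le3\sqrt{C_*\mathcal E_G(m)} .$$
By (11), $x^{\rm T}Jx\ge\frac{2}{81C_*}\|x_v\|^2=\frac c9\|x_v\|^2$. In particular, the FIM of the agents is positive definite. Minimizing over the other agents as in (5) gives $J_{\rm e}(p_v)\succeq\frac c9I_d$, and hence the upper bound on the SPEB.

The EFIM is dominated by the diagonal block of $J$ at $v$, whose trace is at most $2d$. Therefore $\mathcal P(p_v)\ge d^2/\operatorname{tr}J_{\rm e}(p_v)\ge d/2$. ∎
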